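\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\dH}{\dim_{\mathcal{H}}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}

\begin{document}

\title{Falconer's threshold fails for triangles in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a compact set $E\subset\R^3$ of Hausdorff dimension $\frac53$ whose set of congruence classes of triangles,
\[
\Delta_2(E)=\{(|x_0-x_1|,|x_0-x_2|,|x_1-x_2|):x_0,x_1,x_2\in E\},
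\]
has Lebesgue measure zero. Thus Falconer's threshold $\frac d2$, recently established for distances, does not extend to triangles in $\R^3$. The set is a product of three subsets of the line, and its Hausdorff and box dimensions agree. A variant of the construction raises the known lower bound for $k$-simplices in $\R^d$ from $k-1$ to $k-1+\frac{4}{5k+1-d}$ when $k<d\le 2k-2$.
\end{abstract}

\maketitle

\section{Introduction}

In 1985 Falconer \cite{Fa} proved that a compact set $E\subset\R^d$, $d\ge2$, with $\dH(E)>\frac{d+1}{2}$ determines a set of distances of positive Lebesgue measure. He also used lattices to show that no exponent below $\frac d2$ can suffice. The assertion that $\frac d2$ is the true threshold became known as Falconer's distance conjecture. The gap was narrowed by Bourgain \cite{Bo}, Wolff \cite{Wo}, Erdo\u{g}an \cite{Er}, Du and Zhang \cite{DZ}, Guth, Iosevich, Ou and Wang \cite{GIOW}, and Du, Ou, Ren and Zhang \cite{DORZ}, among others. A 2026 manuscript of OpenAI \cite{OAI} proves the conjecture in every dimension; see also \cite{BIY,ILLLR}. For the stronger conclusion that the distance set contains an interval, Mattila and Sj\"olin \cite{MS} obtained the threshold $\frac{d+1}{2}$.

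Both questions can be asked for simplices. For $1\le k\le d$ let
\[
\Delta_k(E)=\bigl\{(|x_i-x_j|)_{0\le i<j\le k}:\ x_0,\dots,x_k\in E\bigr\}\subset\R^{\frac{k(k+1)}2}.
\]
Let $\alpha_{k,d}$ be the infimum of the numbers $s$ such that $\Delta_k(E)$ has positive Lebesgue measure for every compact $E\subset\R^d$ with $\dH(E)>s$. In this notation the distance conjecture says that $\alpha_{1,d}=\frac d2$.

Greenleaf and Iosevich \cite{GI} proved that $\alpha_{2,2}\le\frac74$. Greenleaf, Iosevich, Liu and Palsson \cite{GILP} improved this to $\frac85$, using a group action method that applies to all $k$ and $d$. For triangles in $\R^3$ their method, combined with \cite{DZ}, gives $\frac94$. Recently Pham, Shen and Xue \cite{PSX} proved that $\alpha_{d-1,d}\le d-1$ for $d\ge3$, so that $\alpha_{2,3}\le2$. For nonempty interior of $\Delta_k(E)$, Palsson and Romero Acosta \cite{PR} gave thresholds for all $2\le k<d$. Triangles in $\R^3$ are their main new low-dimensional case, and there their exponent is $\frac{23}{8}$.

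Much less is known in the other direction. The lower bounds recorded in \cite{GILP} are
\begin{equation}\label{eq:old}
\alpha_{k,d}\ge\max\Bigl\{k-1,\frac d2\Bigr\},\qquad \alpha_{2,2}\ge\frac32,
\end{equation}
the second being due to Erdo\u{g}an and Iosevich. The first bound comes from flat sets and from sets with few distances, so it uses nothing specific to triangles. The lack of a better example for triangles when $d\ge3$ is pointed out in \cite{PR}, and the optimality of the exponent $d-1$ is left open in \cite{PSX}.

There is a good reason to expect $\alpha_{2,3}=\frac32$. At scale $\delta$, a set of dimension $s$ consists of about $N=\delta^{-s}$ cubes. If it is arithmetic, then translations reduce its $N^3$ triples to about $N^2$ congruence classes, and $N^2<\delta^{-3}$ exactly when $s<\frac32$. Both the lattice and the product of an interval with an arithmetic Cantor set lead to this exponent, which is also the threshold for distances in $\R^3$. Our main result shows that the expectation is wrong.

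\begin{thm}\label{thm:main}
For every $1<s\le\frac53$ there is a compact set $E=A_1\times A_2\times A_3\subset\R^3$, with Hausdorff, packing and box dimension equal to $s$, such that
\[
\Leb^3\bigl(\Delta_2(E)\bigr)=0\qquad\text{and}\qquad \dH\bigl(\Delta_2(E)\bigr)\le\frac{3s+1}{2}.
\]
\end{thm}

Note that $\frac{3s+1}{2}<2s$ for every $s>1$. When $s=\frac53$, there are arbitrarily small scales at which the $N$ cubes of $E$ span at most $N^{9/5+o(1)}$ distinguishable triangles, in place of $N^2$. Together with \cite{PSX}, the theorem gives the following.

\begin{cor}\label{cor:main}
The threshold for triangles in $\R^3$ satisfies
\[
\frac53\le\alpha_{2,3}\le2 .
\]
In particular, it is strictly larger than the threshold $\frac32$ for distances in $\R^3$, and strictly larger than the threshold $\alpha_{2,2}\le\frac85$ for triangles in the plane.
\end{cor}

A variant of the construction improves \eqref{eq:old} for higher simplices.

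\begin{thm}\label{thm:simplices}
Let $k<d\le 2k-2$. There is a compact set $E\subset\R^d$, with Hausdorff, packing and box dimension equal to
\[
k-1+\frac{4}{5k+1-d},
\]
such that $\Delta_k(E)$ has Lebesgue measure zero.
\end{thm}

For $d=k+1$ this exponent is $k-1+\frac1k$, which one can also reach with the product of $[0,1]^{k-1}$ and an arithmetic Cantor set. For $d\ge k+2$ it is strictly larger than $k-1+\frac1k$.

\subsection{Sharpness:} We do not prove a matching upper bound. Whether $\alpha_{2,3}=\frac53$ remains open, and we do not claim that Theorem \ref{thm:simplices} is optimal. Our construction does not improve the bound $\frac d2$ for triangles when $d\ge4$.

For distances, sets of equal Hausdorff and packing dimension were understood well before general sets; see Shmerkin and Wang \cite{SW}. Theorem \ref{thm:main} shows that this hypothesis does not restore the exponent $\frac32$ for triangles, even for Cartesian products.

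A null set has empty interior, so our examples also obstruct Mattila--Sj\"olin theorems. For triangles, however, nonempty interior already fails at dimension $2$, since by M\'ath\'e's theorem \cite{Ma} a planar set of full dimension can avoid a dense countable family of triangles. The point of Theorem \ref{thm:main} is that almost every triangle is avoided.

\subsection{Overview of result:} We describe the argument for triangles. It takes place along a rapidly decreasing sequence of scales $\delta$, with $\rho=\delta^{1/2}$.

\begin{itemize}
\item \textbf{Step 1:} We introduce subsets of the line defined by restricting binary digits. Integer linear combinations of their points take few values.

\item \textbf{Step 2:} We form $E$ from three such sets. At scale $\rho$, the set $E$ lies in a few horizontal planes, whose heights are rational with a small common denominator. Inside a cube of side $\rho$, it looks at scale $\delta$ like $\rho^{-(s-1)}$ vertical segments.

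\item \textbf{Step 3:} Up to translation there are about $\rho^{-2s}$ triangles at scale $\rho$. Fix one of them. Because its heights have a small denominator, there are small integers $p_0,p_1,p_2$, with sum zero, for which $\sum p_ix_i$ is horizontal. The quantity $|\sum p_ix_i|^2$ is a linear combination of the squared side lengths. Sliding the vertices along the vertical segments changes it by only about $\delta$. Changing the segments moves it through about $\rho^{-(s-1)}$ values, because it depends on a single integer combination of their positions. For generic real coefficients there would be $\rho^{-2(s-1)}$ values. The other two side lengths contribute $\rho^{-2}$. The total is $\rho^{-(3s+1)}$, to be compared with $\delta^{-3}=\rho^{-6}$.
\end{itemize}

Sets with restricted digits are standard; see \cite{BP}. Combining segments with an arithmetic set is in the spirit of the Erdo\u{g}an--Iosevich example in \cite{GILP}. Slats of length $\delta^{1/2}$ go back to the train track examples of Katz and Tao \cite{KT} and of \cite{GIOW}. The new ingredient is the use of heights with a small denominator to force an integer relation among the three vertices.

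\section{Proof of Theorems \ref{thm:main} and \ref{thm:simplices}}

We write $\N=\{1,2,\dots\}$. In expressions involving sets of digits, $(u,v]$ denotes an interval of integers. Implicit constants may depend on $s$, $k$ and $d$, but not on the scale.

\subsection{Step 1:} For $S\subset\N$ define the compact set
\[
K(S)=\Bigl\{\sum_{l\in S}\epsilon_l2^{-l}:\ \epsilon_l\in\{0,1\}\Bigr\}\subset[0,1].
\]
For every $N$, each point of $K(S)$ is the sum of a point of $K(S\cap(0,N])$ and a number in $[0,2^{-N}]$. We need three elementary lemmas, which are proved in Section 5.

\begin{lem}\label{lem:dim}
Suppose that $S_1,\dots,S_d\subset\N$ satisfy
\[
\sum_{h=1}^d\#\bigl(S_h\cap(0,N]\bigr)=sN+o(N)\qquad\text{as }N\to\infty.
\]
Then $K(S_1)\times\dots\times K(S_d)$ has Hausdorff, packing and box dimension $s$.
\end{lem}

\begin{lem}\label{lem:linear}
Let $S\subset\N$ be a finite union of at most $B$ bounded intervals of integers. Let $p_1,\dots,p_q$ be integers with $\sum_i|p_i|\le H$. Then
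\[
\#\Bigl\{\sum_{i=1}^qp_iy_i:\ y_1,\dots,y_q\in K(S)\Bigr\}\le(2H+1)^B\,2^{\#S}.
\]
\end{lem}

For $0<\theta\le1$ put
\[
T_\theta=\bigcup_{i\ge1}\bigl\{l\in\N:\ i^2<l\le i^2+2\theta i-2\sqrt i\,\bigr\},
\qquad \tau_\theta(N)=\#\bigl(T_\theta\cap(0,N]\bigr).
\]
The term $2\sqrt i$ is included only to reach the endpoints of the two theorems.

\begin{lem}\label{lem:T}
We have
\[
\tau_\theta(N)=\theta N-\tfrac43N^{3/4}+O_\theta(\sqrt N).
\]
Moreover, for $0\le u<v\le N$, the set $T_\theta\cap(u,v]$ is a union of at most $\sqrt N$ intervals of integers.
\end{lem}

\subsection{Step 2:} Define $m_1=2$, $n_j=m_j^5$ and $m_{j+1}=2n_j$. Split the digits into coarse and fine windows:
\[
\mathcal C=\bigcup_{j\ge1}(m_j,n_j],\qquad \mathcal F=\bigcup_{j\ge1}(n_j,2n_j].
\]
These two sets partition $\N\setminus\{1,2\}$.

For Theorem \ref{thm:main}, let $\theta=s-1$ and
\begin{equation}\label{eq:E}
E=K(\mathcal C)\times K(T_\theta)\times K(\mathcal F).
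\end{equation}
For $N\ge2$, the total number of permitted digits in $(0,N]$ is $N-2+\tau_\theta(N)=sN+o(N)$. By Lemma \ref{lem:dim}, all three dimensions of $E$ equal $s$.

For Theorem \ref{thm:simplices}, let $r=d-k$ and
\[
\sigma=\frac{4}{4k+1-r}=\frac4{5k+1-d},
\]
so that $1\le r<k$ and $0<\sigma<1$. Put
\begin{equation}\label{eq:Eprime}
E'=[0,1]^{k-1}\times K(\mathcal C\cap T_\sigma)\times K(\mathcal F\cap T_{\sigma/r})^r\subset\R^d .
\end{equation}
By Lemma \ref{lem:T}, an interval $I\subset(0,N]$ contains $\theta\,\#I+O_\theta(N^{3/4})$ elements of $T_\theta$. Only $O(\log N)$ windows meet $(0,N]$. Since $[0,1]=K(\N)$, the total number of permitted digits in $(0,N]$ is
\[
(k-1)N+\sigma\,\#\bigl(\mathcal C\cap(0,N]\bigr)+r\cdot\frac\sigma r\,\#\bigl(\mathcal F\cap(0,N]\bigr)+o(N)=(k-1+\sigma)N+o(N).
\]
Hence all three dimensions of $E'$ equal $k-1+\sigma$.

\subsection{Step 3:} Let $\Sym_k$ be the space of real symmetric $k\times k$ matrices, with the Hilbert--Schmidt inner product. The Gram matrix of $x_0,\dots,x_k\in\R^d$ is
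\[
G=\bigl((x_i-x_0)\cdot(x_{i'}-x_0)\bigr)_{1\le i,i'\le k}\in\Sym_k .
\]
For $X\subset\R^d$, let $\Gr_k(X)$ be the set of Gram matrices of $(k+1)$-tuples of points of $X$. The next two lemmas are proved in Sections 3 and 4.

\begin{lem}\label{lem:tri}
Let $E$ be the set \eqref{eq:E}. For all sufficiently large $j$, with $n=n_j$, the set $\Gr_2(E)$ can be covered by at most
\[
2^{(3s+1)n-n^{3/4}}
\]
balls of radius $2^{-2n}$.
\end{lem}

\begin{lem}\label{lem:simp}
Let $E'$ be the set \eqref{eq:Eprime}. For all sufficiently large $j$, the Lebesgue measure of $\Gr_k(E')$ is at most $2^{-n_j^{3/4}}$.
\end{lem}

Since $\Sym_2$ has dimension $3$ and $3s+1\le6$, Lemma \ref{lem:tri} gives
\[
\Leb^3\bigl(\Gr_2(E)\bigr)\lesssim 2^{(3s+1-6)n_j-n_j^{3/4}}\longrightarrow0\qquad\text{as }j\to\infty.
\]
It also shows that the lower box dimension of $\Gr_2(E)$, and hence its Hausdorff dimension, is at most $\frac{3s+1}2$. Lemma \ref{lem:simp} shows that $\Gr_k(E')$ is a null set.

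It remains to pass from Gram matrices to side lengths. The formulas
\[
|x_0-x_i|^2=G_{ii},\qquad |x_i-x_{i'}|^2=G_{ii}+G_{i'i'}-2G_{ii'}
\]
identify $G$ with the vector of squared side lengths by a linear isomorphism. The coordinatewise square root is locally Lipschitz on the open positive orthant, so there it preserves null sets and does not increase Hausdorff dimension. The remaining points lie in coordinate hyperplanes. These are null, and for triangles they have dimension $2<\frac{3s+1}{2}$. Both theorems follow. \qed

\section{Proof of Lemma \ref{lem:tri}}

Fix $j$ and write
\[
m=m_j,\qquad n=n_j,\qquad \rho=2^{-n},\qquad \delta=\rho^2,\qquad \tau=\tau_\theta .
\]
The set $\mathcal C$ has no digits in $(n,2n]$, and $\mathcal F$ has no digits in $(m,n]$. Therefore every $x\in E$ can be written as
\[
x=\bigl(a+O(\delta),\ b+b'+O(\delta),\ c+c'\bigr),
\]
where
\begin{gather*}
a\in2^{-n}\Z\cap[0,1],\qquad b\in K(T_\theta\cap(0,n]),\qquad c\in2^{-m}\Z\cap[0,1],\\
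b'\in K(T_\theta\cap(n,2n])\subset[0,\rho],\qquad c'\in[0,\rho].
\end{gather*}

Take $x_0,x_1,x_2\in E$, and let $a_i,b_i,b_i',c_i,c_i'$ be the corresponding numbers for $x_i$. Put
\[
\va=(a_1-a_0,\ a_2-a_0)\in\R^2,
\]
regarded as a column vector, and define $\vb,\vb',\vc,\vc'$ in the same way. The Gram matrix is a sum of three matrices of rank at most one, one for each coordinate:
\[
G=\va\va^T+(\vb+\vb')(\vb+\vb')^T+(\vc+\vc')(\vc+\vc')^T+O(\delta).
\]
Since $|\vb'|,|\vc'|\lesssim\rho$ and $\rho^2=\delta$, this becomes
\begin{equation}\label{eq:G}
G=G_0+\bigl(\vb\vb'^T+\vb'\vb^T\bigr)+\bigl(\vc\vc'^T+\vc'\vc^T\bigr)+O(\delta),
\end{equation}
where $G_0=\va\va^T+\vb\vb^T+\vc\vc^T$.

We first count the coarse data $(\va,\vb,\vc)$. There are at most $(2^{n+1}+1)^2$ choices of $\va$ and at most $(2^{m+1}+1)^2$ choices of $\vc$. By Lemmas \ref{lem:linear} and \ref{lem:T}, each entry of $\vb$ takes at most $5^{\sqrt n}\,2^{\tau(n)}$ values. So the number of triples $(\va,\vb,\vc)$ is at most
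\begin{equation}\label{eq:coarse}
2^{2n+2\tau(n)+O(m+\sqrt n)}.
\end{equation}

Now fix $(\va,\vb,\vc)$. By \eqref{eq:G},
\begin{equation}\label{eq:ball}
\|G-G_0\|\lesssim\rho .
\end{equation}
If $\vc\neq0$, let $p=2^m(c_2-c_0,\ c_0-c_1)$. If $\vc=0$, let $p=(1,0)$. In both cases $p=(p_1,p_2)$ is a nonzero integer vector with
\[
p\cdot\vc=0,\qquad |p_1|,|p_2|\le2^m .
\]
Put $u=p/|p|$. Because $u\cdot\vc=0$, the term of \eqref{eq:G} containing $\vc'$ does not contribute to $u^TGu$. Hence
\begin{equation}\label{eq:slab}
u^TGu=u^TG_0u+\frac{2\,u\cdot\vb}{|p|}\,(p\cdot\vb')+O(\delta).
\end{equation}
The implicit constant is absolute, since $u$ is a unit vector.

The only quantity in the main terms of \eqref{eq:slab} that has not been fixed is
\[
p\cdot\vb'=p_1b_1'+p_2b_2'-(p_1+p_2)b_0' .
\]
This is an integer combination of points of $K(T_\theta\cap(n,2n])$, and the absolute values of its coefficients sum to at most $2^{m+2}$. By Lemmas \ref{lem:linear} and \ref{lem:T}, the number of its values is at most
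\begin{equation}\label{eq:fine}
(2^{m+3}+1)^{\sqrt{2n}}\,2^{\tau(2n)-\tau(n)}=2^{\tau(2n)-\tau(n)+O(m\sqrt n)}.
\end{equation}

The functional $G\mapsto u^TGu$ is the inner product with the unit vector $uu^T\in\Sym_2$. So once the value of $p\cdot\vb'$ is fixed, \eqref{eq:ball} and \eqref{eq:slab} confine $G$ to a box of size $O(\rho)\times O(\rho)\times O(\delta)$. Such a box can be covered by
\begin{equation}\label{eq:plate}
O\bigl((\rho/\delta)^2\bigr)=O(2^{2n})
\end{equation}
balls of radius $\delta$.

Multiplying \eqref{eq:coarse}, \eqref{eq:fine} and \eqref{eq:plate}, we cover $\Gr_2(E)$ by at most
\[
2^{4n+\tau(n)+\tau(2n)+O(m\sqrt n)}
\]
balls of radius $\delta$. Now $m\sqrt n=n^{7/10}=o(n^{3/4})$, and by Lemma \ref{lem:T},
\[
\tau(n)+\tau(2n)=3\theta n-\tfrac43\bigl(1+2^{3/4}\bigr)n^{3/4}+O(\sqrt n).
\]
Since $4+3\theta=3s+1$, the exponent is at most $(3s+1)n-n^{3/4}$ when $j$ is large. \qed

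\begin{rek}
Each part of the construction has one role. The rational heights make $p$ an integer vector, so that \eqref{eq:fine} counts one copy of the fine part of $K(T_\theta)$ and not two. The vertical segments supply dimension in the fine windows without affecting \eqref{eq:slab}. The first coordinate supplies dimension in the coarse windows, where the third coordinate must have no digits.
\end{rek}

\section{Proof of Lemma \ref{lem:simp}}

We keep the notation $m,n,\rho,\delta$ of Section 3. Here the small denominators are used to take advantage of infinitesimal rotations of the last $r$ coordinates. Every $x\in E'$ can be written as
\[
x=\bigl(w,\ a+O(\delta),\ c^1+b^1+O(\delta),\ \dots,\ c^r+b^r+O(\delta)\bigr),
\]
where $w\in[0,1]^{k-1}$, $a\in K(T_\sigma\cap(0,n])$ and, for $1\le h\le r$,
\[
c^h\in2^{-m}\Z\cap[0,1],\qquad b^h\in K(T_{\sigma/r}\cap(n,2n])\subset[0,\rho].
\]

Given $x_0,\dots,x_k\in E'$, form the difference vectors $\va=(a_i-a_0)_{i=1}^k\in\R^k$, and similarly $\vb^h$ and $\vc^h$. As in \eqref{eq:G},
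\begin{equation}\label{eq:G2}
G=W+\va\va^T+\sum_{h=1}^r\vc^h(\vc^h)^T+M+O(\delta),
\end{equation}
where $W$ is the Gram matrix of $w_0,\dots,w_k$ and
\[
M=\sum_{h=1}^r\bigl(\vc^h(\vb^h)^T+\vb^h(\vc^h)^T\bigr).
\]
The matrix $W$ has norm $O(1)$. It is singular, because the $k$ vectors $w_i-w_0$ lie in $\R^{k-1}$.

There are $2^{O(m)}$ choices of $(\vc^1,\dots,\vc^r)$. By Lemmas \ref{lem:linear} and \ref{lem:T}, the number of choices of $\va$ is at most
\begin{equation}\label{eq:a}
\bigl(5^{\sqrt n}\,2^{\tau_\sigma(n)}\bigr)^k=2^{k\sigma n-\frac{4k}3n^{3/4}+O(\sqrt n)}.
\end{equation}

Fix $\vc^1,\dots,\vc^r$, and choose a subspace $V\subset\R^k$ of dimension $k-r$ orthogonal to all of them. Then $v^TMv'=0$ for all $v,v'\in V$. The symmetric matrices with this property form a subspace of dimension
\[
D=\frac{k(k+1)}2-\frac{(k-r)(k-r+1)}2=kr-\frac{r(r-1)}2 .
\]
The matrix entries span the dual of this subspace. So there are $D$ entries, depending only on $V$, whose values determine $M$.

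Each entry of $2^mM$ is an integer combination of points of $K(T_{\sigma/r}\cap(n,2n])$, and the absolute values of its coefficients sum to at most $4r2^m$. For large $j$, Lemma \ref{lem:T} gives $\tau_{\sigma/r}(2n)-\tau_{\sigma/r}(n)\le\sigma n/r$. By Lemma \ref{lem:linear}, each entry therefore takes at most $2^{\sigma n/r+O(m\sqrt n)}$ values. Consequently the number of possible matrices $M$ is at most
\begin{equation}\label{eq:M}
2^{\left(k-\frac{r-1}2\right)\sigma n+O(m\sqrt n)}.
\end{equation}

Our choice of $\sigma$ gives $\bigl(2k-\frac{r-1}2\bigr)\sigma=2$. By \eqref{eq:G2}, \eqref{eq:a} and \eqref{eq:M}, the set $\Gr_k(E')$ is thus covered by at most
\[
2^{2n-\frac{4k}3n^{3/4}+O(m\sqrt n)}
\]
translates of
\[
\Omega=\{Y\in\Sym_k:\ \|Y\|\le C,\ Y\text{ has an eigenvalue in }[-C\delta,C\delta]\},
\]
where $C$ depends only on $d$. For each $Y\in\Sym_k$, the set of $t\in\R$ with $Y+tI\in\Omega$ has length at most $2kC\delta$. Since $\Omega$ is bounded, Fubini's theorem shows that it has measure $O(\delta)=O(2^{-2n})$. Hence the measure of $\Gr_k(E')$ is at most
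\[
2^{-\frac{4k}3n^{3/4}+O(n^{7/10})},
\]
which is at most $2^{-n^{3/4}}$ for large $j$. \qed

\section{Proofs of Lemmas \ref{lem:dim}, \ref{lem:linear} and \ref{lem:T}}

\begin{proof}[Proof of Lemma \ref{lem:dim}]
Let $X=K(S_1)\times\dots\times K(S_d)$ and $f(N)=\sum_h\#(S_h\cap(0,N])$. Truncating all expansions after the $N$th digit covers $X$ by $2^{f(N)}$ cubes of side $2^{-N}$. So the upper box dimension of $X$ is at most $s$.

Let $\mu$ be the distribution of the point of $X$ whose permitted digits are independent and uniform in $\{0,1\}$. Its truncation after the $N$th digit lies in $2^{-N}\Z^d$ and takes each of its values with probability $2^{-f(N)}$. If the point belongs to a given ball of radius $2^{-N}$, there are at most $5^d$ possibilities for the truncation. Thus
\[
\mu\bigl(B(x,2^{-N})\bigr)\le5^d\,2^{-sN+o(N)}
\]
uniformly in $x$. The mass distribution principle gives $\dH(X)\ge s$. The packing and lower box dimensions lie between the Hausdorff and upper box dimensions.
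\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
Write $S$ as a disjoint union of at most $B$ intervals. Let $I$ be one of them, with largest element $l$. The digits in $I$ contribute $2^{-l}z_i$ to $y_i$, where $z_i$ is an integer with $0\le z_i<2^{\#I}$. The integer $\sum_ip_iz_i$ has absolute value at most $H2^{\#I}$, so it takes at most $(2H+1)2^{\#I}$ values. Multiplying over the intervals gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:T}]
The $i$th interval in the definition of $T_\theta$ is contained in $(i^2,(i+1)^2]$. It meets $(0,N]$ only if $i<\sqrt N$, which proves the second assertion. Its cardinality is
\[
\max\bigl\{0,\lfloor2\theta i-2\sqrt i\rfloor\bigr\}=2\theta i-2\sqrt i+O_\theta(1).
\]
With $J=\lfloor\sqrt N\rfloor$, we obtain
\[
\tau_\theta(N)=\sum_{i\le J}\bigl(2\theta i-2\sqrt i\bigr)+O_\theta(J)=\theta J^2-\tfrac43J^{3/2}+O_\theta(J).
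\]
This equals $\theta N-\frac43N^{3/4}+O_\theta(\sqrt N)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} C. J. Bishop and Y. Peres, \emph{Fractals in Probability and Analysis}, Cambridge University Press, 2017.

\bibitem{Bo} J. Bourgain, \emph{Hausdorff dimension and distance sets}, Israel J. Math. 87 (1994).

\bibitem{BIY} W. Burstein, A. Iosevich and A. Yavicoli, \emph{Falconer's conjecture through descent and chaining}, arXiv:2611.14867.

\bibitem{DORZ} X. Du, Y. Ou, K. Ren and R. Zhang, \emph{New improvement to Falconer distance set problem in higher dimensions}, preprint, 2023.

\bibitem{DZ} X. Du and R. Zhang, \emph{Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions}, Ann. of Math. 189 (2019).

\bibitem{Er} M. B. Erdo\u{g}an, \emph{A bilinear Fourier extension theorem and applications to the distance set problem}, Int. Math. Res. Not. (2005).

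\bibitem{Fa} K. J. Falconer, \emph{On the Hausdorff dimensions of distance sets}, Mathematika 32 (1985).

\bibitem{GI} A. Greenleaf and A. Iosevich, \emph{On triangles determined by subsets of the Euclidean plane, the associated bilinear operators and applications to discrete geometry}, Anal. PDE 5 (2012).

\bibitem{GILP} A. Greenleaf, A. Iosevich, B. Liu and E. Palsson, \emph{A group-theoretic viewpoint on Erd\H{o}s--Falconer problems and the Mattila integral}, Rev. Mat. Iberoam. 31 (2015).

\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. 219 (2020).

\bibitem{ILLLR} K. Inami, J. Li, Y. Liang, B. Liu and F. Romero Acosta, \emph{On the proof of Falconer distance conjecture}, arXiv:2611.13789.

\bibitem{KT} N. H. Katz and T. Tao, \emph{Some connections between Falconer's distance set conjecture and sets of Furstenburg type}, New York J. Math. 7 (2001).

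\bibitem{Ma} A. M\'ath\'e, \emph{Sets of large dimension not containing polynomial configurations}, Adv. Math. 316 (2017).

\bibitem{MS} P. Mattila and P. Sj\"olin, \emph{Regularity of distance measures and sets}, Math. Nachr. 204 (1999).

\bibitem{OAI} OpenAI, \emph{The Falconer distance conjecture in all dimensions}, preprint, 2026, github.com/openai/math.

\bibitem{PR} E. A. Palsson and F. Romero Acosta, \emph{A Mattila--Sj\"olin theorem for simplices in low dimensions}, arXiv:2208.07198.

\bibitem{PSX} T. Pham, C.-Y. Shen and B. Xue, \emph{Distribution of simplices in the discrete and continuous settings}, arXiv:2608.01274.

\bibitem{SW} P. Shmerkin and H. Wang, \emph{On the distance sets spanned by sets of dimension $d/2$ in $\R^d$}, Geom. Funct. Anal. 35 (2025).

\bibitem{Wo} T. Wolff, \emph{Decay of circular means of Fourier transforms of measures}, Int. Math. Res. Not. (1999).

\end{thebibliography}

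\end{document}
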